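\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bfone}{\mathbf{1}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\val}{val}
\newcommand{\lval}{\operatorname{\underline{val}}}
\newcommand{\uval}{\operatorname{\overline{val}}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question*}{Question}

\begin{document}

\title[Eventual mutual monitoring]{The determinacy of infinite games is characterized by eventual mutual monitoring}
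\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix the information structure of an infinite two-player zero-sum game with perfect recall, finite action sets and moves of Chance. The game is determined for every bounded Borel payoff function if and only if, under every pair of strategies, each player almost surely learns at infinity whatever his opponent knows. In particular, games with eventual perfect monitoring and a bounded Borel payoff function are determined, which answers a question of Shmaya. Another question of Shmaya has a negative answer: a game in which both players eventually learn the winner need not be determined.
\end{abstract}
\maketitle

\section{Setup}\label{sec-setup}

Two players take part in a zero-sum game with stages $n\in\bbn=\{0,1,\dots\}$. Stage $n$ has a finite set $A_n$ of \emph{actions}, with $|A_n|\geq 2$, and belongs to player 1, to player 2 or to Chance. Each player has infinitely many stages. The set $\Omega=\prod_nA_n$ of \emph{plays} carries the product topology. A \emph{history of length $n$} is an element of $\prod_{m<n}A_m$, which we identify with the set of plays that extend it. At a stage of Chance, the action is drawn from a given distribution that depends on the history. The \emph{information} of player $i$ before stage $n$ is an algebra $\calf^i_n$ whose members are unions of histories of length $n$. We call these data a \emph{game form} and denote it by $\Gamma$. Given a bounded Borel function $f:\Omega\to\mathbb R$, we write $\Gamma(f)$ for the game in which player 2 pays $f(u)$ to player 1 when the play is $u$. If $f=\bfone_W$, then $W$ is the \emph{winning set} of player 1.

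\begin{definition}
A game form has \emph{perfect recall} if $\calf^i_n\subseteq\calf^i_{n+1}$ for all $i$ and $n$, and the action of stage $n$ is $\calf^i_{n+1}$-measurable whenever that stage belongs to player $i$.
\end{definition}

Perfect recall is assumed throughout. A \emph{(behavioral) strategy} of player $i$ specifies an $\calf^i_n$-measurable map $\Omega\to\Delta(A_n)$ for each of his stages $n$. Strategies $x$ of player 1 and $y$ of player 2 induce a distribution $\mu_{x,y}$ on $\Omega$, with expectation $\bbe_{x,y}$. The game is \emph{determined} if the two numbers
\[\lval\Gamma(f)=\sup_x\inf_y\bbe_{x,y}f\qquad\text{and}\qquad\uval\Gamma(f)=\inf_y\sup_x\bbe_{x,y}f\]
are equal. We use Kuhn's Theorem~\cite[Theorem D.1]{sorin} freely: a strategy that relies on remembered private lotteries is equivalent to a behavioral strategy, and a behavioral strategy is equivalent to a mixture of pure strategies.

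For a history $h$, let $x[h]$ be the product of the probabilities that $x$ gives to the actions of player 1 in $h$. Define $y[h]$ in the same way for player 2, and $z[h]$ for Chance. Then
\begin{equation}\label{product}\mu_{x,y}(h)=x[h]\,y[h]\,z[h].\end{equation}
On histories of length $n$, perfect recall makes $x[\cdot]$ measurable with respect to $\calf^1_n$ and $y[\cdot]$ measurable with respect to $\calf^2_n$. Hence the conditional distribution of the first $n$ actions, given an atom of $\calf^i_n$ of positive probability, does not depend on the strategy of player $i$.

Determinacy has been established under two kinds of assumptions on the information.

\noindent\textbf{Games with common information.} Martin proved that Gale--Stewart games~\cite{gale-stewart} with a Borel winning set are determined~\cite{martin-75}. He later did the same for Blackwell games~\cite{blackwell}, where moves are simultaneous, with any bounded Borel payoff function~\cite{martin-98}. Maitra and Sudderth~\cite{maitra-sudderth-98} extended this to stochastic games. Gimbert, Renault, Sorin, Venel and Zielonka~\cite{grsvz} allowed a hidden state, provided that after each move both players see the actions and the same signal.

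\noindent\textbf{Games with eventual perfect monitoring.} Shmaya~\cite{shmaya} considered alternating moves without Chance. Such a game form has \emph{eventual perfect monitoring} if for each player $i$ any two distinct plays lie in different atoms of some $\calf^i_n$. He proved that every Borel winning set then gives a determined game. Arieli and Levy~\cite{arieli-levy-15} extended his theorem, again for winning sets, to games in which actions are learned through private stochastic signals. Shmaya asked two questions. Does his theorem hold for general payoff functions? For winning sets, is it enough that both players eventually learn the winner?

We answer both questions, and determine exactly which game forms have a value for all payoff functions. Let $\calf^i_\infty$ be the $\sigma$-algebra generated by $\bigcup_n\calf^i_n$.

\begin{definition}
A game form has \emph{eventual mutual monitoring} if, for every pair $x,y$ of strategies, $\calf^1_\infty$ and $\calf^2_\infty$ coincide up to $\mu_{x,y}$-null sets.
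\end{definition}

No rate of learning is required, the way in which a player decodes his observations may depend on the strategies, and some moves of Chance may remain hidden from both players forever.

\begin{theorem}\label{thetheorem}
Let $\Gamma$ be a game form with finite action sets and perfect recall. Then $\Gamma(f)$ is determined for every bounded Borel function $f$ if and only if $\Gamma$ has eventual mutual monitoring.
\end{theorem}

\begin{corollary}\label{thecorollary}
Let $\Gamma$ be a game form with finite action sets, perfect recall and no moves of Chance. Then $\Gamma(f)$ is determined for every bounded Borel function $f$ if and only if $\Gamma$ has eventual perfect monitoring.
\end{corollary}

Theorem~\ref{thetheorem} contains the main theorem of~\cite{shmaya} and the theorem on symmetric signals of~\cite{grsvz}. It does not contain the theorem of Arieli and Levy, whose players need not learn each other's signals. This is unavoidable: Example~\ref{exm-keys} shows that their result fails for general payoff functions.

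Shmaya's proof approximates the winning set from within by a compact set, for which the minimax theorem applies. Payoff functions admit no such approximation by upper semicontinuous functions; see~\cite[Remark (c)]{martin-98} and~\cite{afps}. We approximate by liminf functions instead. The main new step is to prove that games with these payoffs are determined, although they have neither semicontinuity nor proper subgames.

Section~\ref{sec-examples} contains two undetermined games, the first of which answers Shmaya's question about learning the winner. Liminf payoffs are treated in Section~\ref{sec-liminf}. Sufficiency in Theorem~\ref{thetheorem} is proved in Section~\ref{sec-proof}, and necessity and the corollary in Section~\ref{sec-necessity}. Section~\ref{sec-open} lists open questions. The appendix states Martin's Theorem in the form that we need.

\section{Stopping games}\label{sec-examples}

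Following~\cite{shmaya}, a game with winning set $W$ has \emph{eventual outcome monitoring} if, for each player $i$, any two plays $u\in W$ and $u'\notin W$ lie in different atoms of some $\calf^i_n$.

\begin{example}\label{exm-bell}
Fix $q\geq2$ and let every action set be $\{0,\dots,q-1\}$. Player 1 moves at even stages and player 2 at odd stages. Stage $0$ has no effect. At stage $1$, player 2 secretly chooses a number $c$. Afterwards, a nonzero action of player 1 \emph{rings} a bell, and the first nonzero action of player 2 means that he \emph{leaves}.

The $j$th ring ($j=1,2,\dots$) is \emph{audible} if $j\equiv c\pmod q$. Player 2 hears the audible rings when they occur. Apart from this, each player observes only his own actions until player 2 leaves. From then on, both observe the entire history.

If player 2 leaves, he wins exactly when some earlier ring was audible and the most recent ring was not. If he never leaves, he wins exactly when the number of rings is finite.
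\end{example}

\begin{proposition}\label{pro-bell}
The game of Example~\ref{exm-bell} has perfect recall, a $G_\delta$ winning set and eventual outcome monitoring. Its upper value is $1$ and its lower value is at most $1/q$.
\end{proposition}

\begin{proof}
Perfect recall is clear, and the winning set is the union of an open set and a $G_\delta$ set. If player 2 leaves, both players see this and see who has won. If he never leaves, the outcome depends on whether there are infinitely many rings. Player 1 knows this at infinity. So does player 2, because infinitely many rings occur exactly when infinitely many audible rings occur.

Fix a strategy $y$ and $\ep>0$, and let $\lambda\le\infty$ be the stage at which player 2 leaves. Choose even stages $2\leq t_1<t_2<\cdots$ inductively. For $j\geq 0$, let $x^j$ ring exactly at $t_1,\dots,t_j$, and take $t_{j+1}$ so large that
\[\mu_{x^j,y}(t_{j+1}<\lambda<\infty)<\ep2^{-j-1}.\]
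Let player 1 ring at all the stages $t_j$. Player 2 can win only if, for some $j\geq0$, ring $j+1$ is inaudible and $t_{j+1}<\lambda<t_{j+2}$. In that event his observations up to stage $\lambda$ are the same as against $x^j$, so the event has probability less than $\ep2^{-j-1}$. Hence the upper value is $1$.

Now fix $x$ and an odd stage $T\geq3$. Let player 2 choose $c$ uniformly, leave at stage $T$ if he has heard a ring by then, and otherwise stay forever. Consider the rings that $x$ produces if player 2 never leaves; they are independent of $c$. Let $J_T$ be their number before stage $T$, and $J$ their total number. If $J_T\geq q$ or $J_T=J$, then player 2 wins unless $J_T\equiv c\pmod q$. The remaining event $\{J_T<\min(q,J)\}$ has probability tending to $0$ as $T\to\infty$. Hence the lower value is at most $1/q$.
\end{proof}

The second example shows that, when signals are stochastic, it is not enough to learn the opponent's actions, even with bounded delay and even if the payoff depends on nothing else. Its core is a recursive game with one informed player, of the kind studied by Rosenberg and Vieille~\cite{rosenberg-vieille}. The private state is stored in the signals by means of linear authentication tags, a standard device in cryptography~\cite{rivest,bdoz}.

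\begin{example}\label{exm-keys}
Bits are added modulo $2$. Period $k=0,1,\dots$ consists of the following steps, where everything that involves the index $k-1$ or $\gamma_k$ is omitted when $k=0$.
\begin{enumerate}
\item Player 2 secretly chooses bits $\alpha_k,\beta_k,\gamma_k$.
\item Chance draws a fair bit $m_k$. Player 1 alone is told $m_k$ and the tags $T_k=\beta_k+m_k\alpha_k$ and $U_k=\gamma_k+m_k\alpha_{k-1}$.
\item Player 1 announces two bits $(d_k,e_k)$. The announcement is \emph{honest} if it equals $(m_{k-1}+m_k,\,T_{k-1}+U_k)$, and \emph{valid} if $e_k=\beta_{k-1}+\gamma_k+d_k\alpha_{k-1}$.
\item Player 1, and then player 2, may publicly \emph{stop}. At the first stop, player 1 makes a final announcement $(d,e)$. It is honest if it equals $(m_k,T_k)$, and valid if $e=\beta_k+d\alpha_k$. Later moves do not affect the payoff.
\item The bits $\alpha_{k-1},\beta_{k-1},\gamma_k$ are made public.
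\end{enumerate}
The payoff is $-4$ if some announcement is invalid. Otherwise it is $0$ if nobody ever stops. If all announcements are valid and the first stop is in period $k$, let $s=d+d_1+\dots+d_k$. The payoff is $-1$ if $s=1$. If $s=0$, it is $1$ when player 1 stopped first and $2$ when player 2 did.
\end{example}

The distribution of each signal depends only on the players' previous actions. The payoff depends only on their actions, and each action is public by the end of the following period.

\begin{proposition}
In Example~\ref{exm-keys} the lower value is at most $1/4$ and the upper value is at least $1/2$.
\end{proposition}

\begin{proof}
Honest announcements are valid and give $s=m_0$. Suppose that player 1 is honest and never stops. Then $e_k$ is determined by $d_k$ and the bits of player 2, and $(d_k)_{k\geq1}$ is independent of $m_0$. So, for any strategy of player 2, the period $\lambda$ in which he stops is independent of $m_0$. If player 1 instead stops in period $N$ when $m_0=0$, he gets
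\[\tfrac12\bigl(2\,\bbp(\lambda<N)+\bbp(\lambda\geq N)\bigr)-\tfrac12\bbp(\lambda<\infty),\]
which tends to $1/2$ as $N\to\infty$.

Now fix $x$. Let player 2 choose all his bits uniformly and independently, and either never stop or stop in a fixed period $N$. At step (3), the bit $\alpha_{k-1}$ is uniform given the information of player 1, since it is masked by $\beta_{k-1}$ and $\gamma_k$. The same holds for $\alpha_k$ at step (4). An announcement that differs from the honest one by $(d',e')\neq(0,0)$ is valid only if $e'=d'\alpha$, where $\alpha$ is the bit in question, and this has probability at most $1/2$. So the conditional expected payoff after a first dishonest announcement is at most $(-4+2)/2=-1$, whereas honesty never yields less than $-1$. We may therefore assume that $x$ is honest.

Let $p$ be the probability that $x$ ever stops, given $m_0=0$, when player 2 never stops. Never stopping holds the payoff to at most $p/2$. Stopping in period $N$ gives a payoff that tends to $\frac12(2-p)-\frac12=(1-p)/2$. One of these two numbers is at most $1/4$.
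\end{proof}

\section{Games with a liminf payoff}\label{sec-liminf}

A game form is \emph{played in rounds} if there are stages $0=n_0<n_1<\cdots$ such that
\[\calh_k:=\calf^1_{n_k}\vee\calf^2_{n_k}\ \subseteq\ \calf^1_{n_{k+1}}\cap\calf^2_{n_{k+1}}\qquad\text{for all }k.\]
\emph{Round $k$} consists of the stages $n_k\leq n<n_{k+1}$. A function is \emph{public at round $k$} if it is measurable with respect to $\calf^1_{n_k}\cap\calf^2_{n_k}$. Thus whatever one player knows at the start of a round is public at the next round. A \emph{liminf payoff} is a function $g=\liminf_kr_k$, where $r_k:\Omega\to[0,1]$ is public at round $k$.

\begin{proposition}\label{pro-liminf}
A game that is played in rounds and has a liminf payoff is determined.
\end{proposition}

In this section the payoff $g$ is part of the game $\Gamma$. We also allow the set of available actions to be any nonempty finite set that depends on the information of the mover. This lets us insert new moves without leaving the class of games.

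For $1\leq K\leq N$, let $\Gamma[K,N]$ be the following extension of $\Gamma$. Player 2 must make exactly one \emph{offer}, at the start of one of the rounds $K,\dots,N$, which he chooses as the play unfolds. Player 1 immediately accepts or rejects it. Both players observe these moves at once. If an offer in round $k$ is accepted, the payoff is $r_k$. If it is rejected, the payoff is $g$.

The game $\Gamma[K,N]$ is again played in rounds. It has a liminf payoff, obtained by replacing $r_k$, for $k>N$, by the accepted amount on the plays where the offer is accepted.

The next lemma says that player 2 loses almost nothing by having to make an offer, if the deadline is far enough away. The use of a stopping option follows the leavable games of Maitra and Sudderth~\cite{maitra-sudderth-92}. The small switching probabilities in the proof are in the spirit of the strategy of Blackwell and Ferguson for the Big Match~\cite{blackwell-ferguson}.

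\begin{lemma}\label{lem-offer}
For every $K\geq1$, \ $\inf_{N\geq K}\lval\Gamma[K,N]\leq\lval\Gamma$.
\end{lemma}

\begin{proof}
Let $v$ be smaller than the left side, and write $\calg_k=\calf^2_{n_k}$. For each $N\geq K$, fix a strategy of player 1 that guarantees $v$ in $\Gamma[K,N]$. It consists of
\begin{itemize}
\item a strategy $x^N$ in $\Gamma$, followed until the offer;
\item for $K\leq k\leq N$, an $\calf^1_{n_k}$-measurable probability $\xi^N_k$ of rejecting an offer in round $k$;
\item for $K\leq k\leq N$, a strategy $x^{N,k}$ in $\Gamma$, equal to $x^N$ before round $k$, which is followed after such a rejection.
\end{itemize}

\emph{Step 1: Passing to the limit.} Let $k\leq N$ and let $I$ be an atom of $\calg_k$. Define $w^N_k(I)\in[0,1]$ as the infimum, over the continuations of player 2, of the conditional expected payoff in $\Gamma[K,N]$ given that round $k$ starts in $I$ with no offer so far. By~\eqref{product}, it does not matter how player 2 played before. If he cannot reach $I$ with positive probability, put $w^N_k(I)=0$. Then $w^N_0\geq v$, and for every strategy $y$ in $\Gamma$ we have almost surely
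\begin{align}
w^N_k&\leq\bbe_{x^N,y}\bigl[w^N_{k+1}\mid\calg_k\bigr]&&(k<N),\label{wait}\\
w^N_k&\leq\bbe_{x^{N,k},y}\bigl[\xi^N_kg+(1-\xi^N_k)r_k\mid\calg_k\bigr]&&(K\leq k\leq N).\label{offer}
\end{align}
For~\eqref{wait}, player 2 makes no offer in round $k$, follows $y$ in that round, and continues almost optimally from each atom of $\calg_{k+1}$. For~\eqref{offer}, he makes the offer and then follows $y$.

Pass to a subsequence of the $N$'s along which $x^N\to x$ coordinatewise and $w^N_k\to w_k$ for each $k$. The distributions of histories of any fixed length converge. So $w_0\geq v$, and by~\eqref{wait} the sequence $(w_k)$ is a $(\calg_k)$-submartingale under $\mu_{x,y}$ for every $y$.

Fix $k\geq K$ and a large $N$ in the subsequence. Put $\xi_k=\xi^N_k$, and let $\tilde x^k$ follow $x$ before round $k$ and $x^{N,k}$ from round $k$ on. There are finitely many atoms of $\calg_k$ that can be reached against $x$. On each of them, the conditional distributions of the history of length $n_k$ under $x$ and under $x^N$ do not depend on $y$, and they are close in total variation. From any such history, $\tilde x^k$ and $x^{N,k}$ continue identically. So if $N$ is large enough,~\eqref{offer} gives
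\begin{equation}\label{offer-limit}
w_k-2^{-k}\leq\bbe_{\tilde x^k,y}\bigl[\xi_kg+(1-\xi_k)r_k\mid\calg_k\bigr]\quad\text{almost surely, for every }y.
\end{equation}
For $k<K$ put $\xi_k=0$ and $\tilde x^k=x$.

\emph{Step 2: Switching slowly.} Fix $0<\ep\leq1/2$ and let $\eta=\ep^2$. Put $\chi_k=1$ if $k\geq K$ and $r_k<w_{k-1}-\ep$, and $\chi_k=0$ otherwise. Since $w_{k-1}$ is $\calh_{k-1}$-measurable, $\chi_k$ is public at round $k$.

Define a strategy $\hat x$ in $\Gamma$ as follows. Player 1 follows $x$ until he switches. At the start of round $k$, if he has not yet switched, he switches permanently to $\tilde x^k$ with probability $\eta\chi_k\xi_k$. Let
\[S_k=\prod_{j<k}(1-\eta\chi_j\xi_j),\qquad p_k=\eta S_k\chi_k\xi_k=S_k-S_{k+1},\qquad q_k=\eta S_k\chi_k(1-\xi_k),\]
and let $S_\infty=\lim_k S_k$. Then $0\leq p_k,q_k\leq\eta$ and $\sum_kp_k\leq1$. Moreover $S_k$ is $\calh_{k-1}$-measurable, and therefore $\calg_k$-measurable.

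Fix $y$ and write $\bbe=\bbe_{x,y}$. Splitting according to the round of the switch,
\begin{equation}\label{split}
\bbe_{\hat x,y}\,g=\sum_{k\geq K}\bbe_{\tilde x^k,y}[p_kg]+\bbe[S_\infty g].
\end{equation}
Multiply~\eqref{offer-limit} by the $\calg_k$-measurable function $p_k+q_k=\eta S_k\chi_k$ and take expectations. As $\tilde x^k$ agrees with $x$ before round $k$, we get
\begin{equation}\label{one-switch}
\bbe_{\tilde x^k,y}[p_kg]\geq\bbe\bigl[p_kw_k+q_k(w_k-r_k)\bigr]-\eta2^{-k}.
\end{equation}

\emph{Step 3: The payoff of $\hat x$.} Let $d_k=w_k-w_{k-1}$. Since $(w_k)$ is a nonnegative submartingale, $\bbe[w_k^2-w_{k-1}^2]\geq\bbe d_k^2$. Hence $\sum_k\bbe d_k^2\leq1$. Also $w_k$ converges almost surely to a limit $w_\infty$.

We have $|d|\leq\ep/2+d^2/(2\ep)$ for all real $d$, and $w_k-r_k\geq\ep+d_k$ whenever $q_k>0$. Therefore
\begin{equation}\label{amgm}
p_kw_k\geq p_kw_{k+1}-\frac\ep2p_k-\frac\eta{2\ep}d_{k+1}^2,\qquad
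q_k(w_k-r_k)\geq\frac\ep2q_k-\frac\eta{2\ep}d_k^2.
\end{equation}
By induction on $m$,
\[\sum_{k<m}p_kw_{k+1}+S_mw_m=w_0+\sum_{k<m}S_kd_{k+1}.\]
Each $S_kd_{k+1}$ has nonnegative expectation, because $S_k\geq 0$ is $\calg_k$-measurable. By bounded convergence,
\begin{equation}\label{stopping}
\bbe\Bigl[\sum_kp_kw_{k+1}+S_\infty w_\infty\Bigr]\geq v.
\end{equation}
Combining~\eqref{split}--\eqref{stopping}, and using $\ep/2+\eta/\ep+\eta\leq2\ep$, we obtain
\begin{equation}\label{final}
\bbe_{\hat x,y}\,g\geq v-2\ep+\frac\ep2\,\bbe\sum_kq_k+\bbe\bigl[S_\infty(g-w_\infty)\bigr].
\end{equation}
The left side is at most $1$, so $\bbe\sum_kq_k<\infty$. Hence $\eta\sum_kS_k\chi_k=\sum_k(p_k+q_k)$ is almost surely finite. Thus, almost surely on $\{S_\infty>0\}$, we have $\chi_k=0$ for all large $k$, which implies $g=\liminf r_k\geq w_\infty-\ep$. Now~\eqref{final} gives $\bbe_{\hat x,y}\,g\geq v-3\ep$.

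The strategy $\hat x$ does not depend on $y$, and $\ep$ was arbitrary. So $\lval\Gamma\geq v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro-liminf}]
Fix $\ep>0$ and let $v=\lval\Gamma+\ep$. Put $\Gamma_0=\Gamma$ and $N_0=0$. By Lemma~\ref{lem-offer}, we can choose $N_1<N_2<\cdots$ inductively so that the games $\Gamma_j=\Gamma_{j-1}[N_{j-1}+1,N_j]$ satisfy $\lval\Gamma_j<v$. In $\Gamma_j$, player 2 makes offers in rounds $\tau_i\in(N_{i-1},N_i]$ for $i=1,\dots,j$. The payoff is $r_{\tau_i}$ if offer $i$ is the first to be accepted, and $g$ if all are rejected.

Lower the payoff in the latter case to $0$. The resulting game is finite, so by the minimax theorem player 2 has a strategy $y^j$ that holds its payoff to at most $v$. We retain only the behavior of $y^j$ when all previous offers have been rejected. Player 1 can follow any strategy $x$ of $\Gamma$, reject the first $i-1$ offers and accept the $i$th. Hence
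\[\bbe_{x,y^j}\,r_{\tau_i}\leq v\qquad\text{for all }x\text{ and all }i\leq j.\]
Let $y$ be a coordinatewise limit of a subsequence of $(y^j)$. For fixed $x$ and $i$, the left side is a continuous function of finitely many coordinates of $y^j$. So $\bbe_{x,y}\,r_{\tau_i}\leq v$ for all $x$ and $i$.

Player 2 can use $y$ in $\Gamma$ by making the offers privately and treating them as rejected. Since $\tau_i\to\infty$, Fatou's Lemma gives
\[\bbe_{x,y}\,g\leq\bbe_{x,y}\liminf_ir_{\tau_i}\leq v\]
for every $x$. Thus $\uval\Gamma\leq\lval\Gamma+\ep$.
\end{proof}

\section{Proof of sufficiency in Theorem~\ref{thetheorem}}\label{sec-proof}

\subsection*{Overview of the proof}
We may assume that $0\leq f\leq1$. We first reduce to a game that is played in rounds and whose payoff depends only on what the players learn. We then use Shmaya's auxiliary game of perfect information~\cite{shmaya}, in which the players announce their mixtures and Chance carries them out with a delay. Martin's Theorem provides a liminf function below $f$ in that game. Maximizing over the announcements turns it into a liminf payoff of the original game, to which Proposition~\ref{pro-liminf} applies.

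\subsection*{Preliminaries}

\begin{lemma}\label{lem-guess}
Assume eventual mutual monitoring, and let $m\in\bbn$ and $\delta>0$. Let $\zeta(u)$ be the atom of $\calf^2_m$ that contains $u$. The following holds for all large $n$. For every $x$ there is an $\calf^1_n$-measurable guess $\gamma$, depending only on the behavior of $x$ before stage $n$, such that $\mu_{x,y}(\gamma\neq\zeta)\leq\delta$ for all $y$. The same is true with the players exchanged.
\end{lemma}

\begin{proof}
For $n\geq m$, let $e_n(x,y)$ be the minimum of $\mu_{x,y}(\gamma\neq\zeta)$ over the finitely many $\calf^1_n$-measurable guesses. The functions $e_n$ are continuous on the compact space of strategy pairs, and they decrease with $n$. By eventual mutual monitoring and martingale convergence, they tend to $0$ pointwise. By Dini's Theorem, $e_n\leq\delta/2$ everywhere for large $n$.

Fix such an $n$ and fix $x$. Consider the finite game in which one side chooses a guess and the other a pure strategy of player 2 for the first $n$ stages. By Kuhn's Theorem and the minimax theorem, some lottery over guesses errs with probability at most $\delta/2$ against every $y$. On each atom of $\calf^1_n$, let $\gamma$ be a most likely answer of this lottery. Whenever $\gamma$ is wrong, the lottery is wrong with probability at least $1/2$. So $\gamma$ errs with probability at most $\delta$.
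\end{proof}

\begin{lemma}\label{lem-rounds}
Assume eventual mutual monitoring and let $\ep>0$. There is a game form $\Gamma'$, played in rounds and differing from $\Gamma$ only in the players' information, such that for all Borel $f:\Omega\to[0,1]$,
\[\lval\Gamma(f)\geq\lval\Gamma'(f)-\ep\qquad\text{and}\qquad\uval\Gamma(f)\leq\uval\Gamma'(f)+\ep.\]
\end{lemma}

\begin{proof}
Let $n_0=0$. Choose $n_{k+1}>n_k$ so that Lemma~\ref{lem-guess} holds for both players with $m=n_k$, $n=n_{k+1}$ and $\delta=\ep2^{-k-1}$. In $\Gamma'$, just before stage $n_{k+1}$, each player is also told the atom of his opponent's algebra $\calf^i_{n_k}$ that contains the play. Then $\Gamma'$ is played in rounds.

Given a strategy $x'$ in $\Gamma'$, define $x$ in $\Gamma$ round by round. It acts like $x'$, with each missing message replaced by the guess of Lemma~\ref{lem-guess}. (If the guesses are inconsistent with his observations, player 1 acts arbitrarily.) The guess needed at stage $n_{k+1}$ depends only on the part of $x$ that is already defined.

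Let $y$ be a strategy in $\Gamma$; it is also a strategy in $\Gamma'$. The closed set of plays on which all guesses are correct has $\mu_{x,y}$-probability at least $1-\ep$. By~\eqref{product}, the measures $\mu_{x,y}$ and $\mu_{x',y}$ agree on its Borel subsets. Hence $\bbe_{x,y}f\geq\bbe_{x',y}f-\ep$. This proves the first inequality, and the second is symmetric.
\end{proof}

By Lemma~\ref{lem-rounds}, it suffices to prove determinacy when $\Gamma$ is played in rounds, which we assume from now on. Let $\calh_\infty$ be the $\sigma$-algebra generated by $\bigcup_k\calh_k$. The next lemma removes the moves of Chance that nobody learns. For symmetric signals it was proved in~\cite{grsvz}.

\begin{lemma}\label{lem-hidden}
For every Borel $f:\Omega\to[0,1]$ there is an $\calh_\infty$-measurable $\hat f:\Omega\to[0,1]$ that is a version of $\bbe_{x,y}[f\mid\calh_\infty]$ for all $x,y$ simultaneously.
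\end{lemma}

\begin{proof}
Suppose first that $f$ depends on finitely many actions, and let $k$ be large. The factors $x[h]$ and $y[h]$ in~\eqref{product} are constant over the histories $h$ of length $n_k$ in an atom of $\calh_k$. So the $z$-weighted average $f_k$ of $f$ over each atom, taken to be $0$ if all the weights vanish, is a version of $\bbe_{x,y}[f\mid\calh_k]$ for all $x,y$. By martingale convergence, $\hat f=\limsup_kf_k$ works.

If the assertion holds for functions $f^j$ that converge pointwise to $f$, then it holds for $f$ with $\hat f=\limsup_j\hat f^j$, by conditional dominated convergence. The smallest class that contains the functions of finitely many actions and is closed under pointwise limits is the class of all Borel functions into $[0,1]$.
\end{proof}

We may therefore assume that $f$ is $\calh_\infty$-measurable. Let $c_k(u)$ be the atom of $\calh_k$ that contains $u$. By compactness, every decreasing sequence of such atoms has the form $(c_k(u))_{k\in\bbn}$, and $f(u)$ is a Borel function of this sequence.

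\subsection*{The game of announcements}
Fix $\ep>0$. For each $n$, choose a finite subset of $\Delta(A_n)$ that comes within total variation distance $\ep2^{-n-1}$ of every mixture. A \emph{grid strategy} is one that uses only these mixtures. By coupling the plays stage by stage, as in~\cite{shmaya}, every strategy has a grid strategy whose induced distribution is within total variation distance $\ep$ of its own, against each strategy of the opponent.

Let $B^i_k$ be the finite set of restrictions to round $k$ of the grid strategies of player $i$. The game $\Gamma^*$ has perfect information and proceeds in steps $k=0,1,\dots$. In step $k$, player 1 announces $b^1_k\in B^1_k$ and player 2 announces $b^2_k\in B^2_k$. Chance then chooses an atom $c_k$ of $\calh_k$. We have $c_0=\Omega$. For $k\geq1$, the atom $c_k\subseteq c_{k-1}$ is chosen with probability
\[\mu_{x,y}(c_k\mid c_{k-1}),\]
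where $x,y$ are any strategies that agree with the announcements in the rounds before $k$. If the conditioning event is null, the distribution is fixed arbitrarily. A play or position of $\Gamma^*$ \emph{lies over} $u\in\Omega$ if all its atoms contain $u$. The payoff of a play that lies over $u$ is $f(u)$. By Proposition~\ref{pro-martin}, $\Gamma^*$ has a value $v^*$.

\begin{lemma}\label{lem-project}
There is a liminf payoff $g\leq f$ such that $\uval\Gamma(g)\geq v^*-4\ep$.
\end{lemma}

\begin{proof}
Apply Corollary~\ref{cor-martin} to $\Gamma^*$, obtaining a strategy $\sigma$ of player 1 and a function $D$ on positions with finitely many values. Write $D_k(\omega)$ for the value of $D$ at the end of step $k$ of $\omega$. For $j\leq k$, define
\[\varphi_{j,k}(u)=\max_\omega\ \min_{j\leq i\leq k}D_i(\omega),\]
where $\omega$ ranges over the positions at the end of step $k$ that lie over $u$. This function is $\calh_k$-measurable, nondecreasing in $j$ and nonincreasing in $k$. For each $u$ it is eventually constant in $k$; call the limit $\varphi_j(u)$. Let $g=\sup_j\varphi_j$.

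By K\"onig's Lemma, some play $\omega$ over $u$ has $D_i(\omega)\geq\varphi_j(u)$ for all $i\geq j$. Since $\limsup_iD_i(\omega)\leq f(u)$, it follows that $g\leq f$. Also, directly from the definition,
\begin{equation}\label{dominates}
g(u)\geq\liminf_kD_k(\omega)\qquad\text{for every play $\omega$ over $u$.}
\end{equation}

To see that $g$ is a liminf payoff, put $r_0=0$ and
\[r_{k+1}=\min\bigl\{\varphi_{j,k}:\ j=k,\text{ or }j<k\text{ and }\varphi_{j,k}<\varphi_{j,k-1}\bigr\}.\]
This is $\calh_k$-measurable, hence public at round $k+1$. Fix a play and an index $j$. For large $k$, only indices greater than $j$ appear in the minimum, so $r_{k+1}\geq\varphi_{j,k}\geq\varphi_j$. On the other hand, at the first $k\geq j$ with $\varphi_{j,k}=\varphi_j$, the index $j$ does appear, so $r_{k+1}\leq\varphi_j\leq g$. As $j$ is arbitrary, $\liminf_kr_k=g$.

Now let $y$ be a grid strategy of player 2, with restrictions $b^2_k$. We describe a reply of player 1 in $\Gamma$. At the start of round $k$ he knows $c_0(u),\dots,c_{k-1}(u)$. He forms the position of $\Gamma^*$ that consists of these atoms, his own earlier draws and $b^2_0,\dots,b^2_{k-1}$. He draws $b^1_k$ privately according to $\sigma$ at this position, and plays $b^1_k$ during round $k$. This generates a play $u$ of $\Gamma$ together with a play $\omega$ of $\Gamma^*$ over $u$.

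The probability that $\omega$ starts with $(b^1_0,b^2_0,c_0,\dots,b^1_k,b^2_k,c_k)$ is the product of the probabilities that $\sigma$ gives to $b^1_0,\dots,b^1_k$, multiplied by $\mu_{x,y}(c_k)$. Here $x$ is any strategy that agrees with these draws. The same formula holds in $\Gamma^*$ when player 1 uses $\sigma$ and player 2 announces $b^2_0,b^2_1,\dots$, because the probabilities of Chance telescope. So $\omega$ has the same distribution in both cases.

By~\eqref{dominates} and Corollary~\ref{cor-martin}, the expectation of $g$ under this reply is at least $v^*-3\ep$. Approximating an arbitrary strategy of player 2 by a grid strategy costs at most a further $\ep$.
\end{proof}

\subsection*{End of the proof}
Take $g$ from Lemma~\ref{lem-project}. By Proposition~\ref{pro-liminf},
\[\lval\Gamma(f)\geq\lval\Gamma(g)=\uval\Gamma(g)\geq v^*-4\ep.\]
The proof of Lemma~\ref{lem-project} did not use the order of the two announcements within a step. We may thus repeat the argument in the same game $\Gamma^*$ with player 2 as the maximizer of $1-f$. This gives $\uval\Gamma(f)\leq v^*+4\ep$. Hence the upper and lower values differ by at most $8\ep$, for every $\ep>0$.\qed

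\section{The role of eventual mutual monitoring}\label{sec-necessity}

In Lemma~\ref{lem-offer}, monitoring ensures that the probability $S_k$ of not having switched is known to player 2. We now show that any lasting informational advantage destroys determinacy for some payoff function. Undetermined games with one informed player were found, for particular information structures, by Rosenberg and Vieille~\cite{rosenberg-vieille} and by Arieli and Levy~\cite{arieli-levy-11}. The proof below embeds a game of this kind in an arbitrary game form that lacks eventual mutual monitoring.

\begin{proof}[Proof of necessity in Theorem~\ref{thetheorem}]
Suppose that eventual mutual monitoring fails. Exchanging the players if necessary, there are strategies $x,y^0$ and an event $E\in\calf^1_m$, for some $m$, that does not belong to $\calf^2_\infty$ up to $\mu_{x,y^0}$-null sets.

For $n\geq m$, let $\pi_n$ be the conditional probability of $E$ given $\calf^2_n$ when player 1 uses $x$. By~\eqref{product}, it can be defined independently of the strategy of player 2; put $\pi_n=0$ on atoms that cannot be reached. Under $\mu_{x,y^0}$, the martingale $(\pi_n)$ converges to a point of $(0,1)$ with positive probability. On that event it almost surely never equals $0$ or $1$. So there is $\delta>0$ such that
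\[\kappa=\inf\{n\geq m:\pi_n\notin[\delta,1-\delta]\}\]
is infinite with positive probability. By Kuhn's Theorem, player 2 has a pure strategy $\theta$ with $c:=\mu_{x,\theta}(\kappa=\infty)>0$. Let $M=2/\delta$, and choose an integer $L\geq 1$ with $M2^{-L}<\delta c$.

We give each player a way to stop. Let $\lambda\leq\infty$ be the first stage at which player 2 departs from $\theta$. For player 1, choose successive disjoint blocks $Q_1,Q_2,\dots$ of his stages after $m$, with $|Q_j|=L+j$. For each $j$, some word $\mathbf a_j\in\prod_{n\in Q_j}A_n$ is played in $Q_j$ with $\mu_{x,\theta}$-probability at most $2^{-L-j}$. Let $\rho=1+\max Q_j$ for the first $j$ such that $\mathbf a_j$ is played in $Q_j$, and $\rho=\infty$ if there is none.

The events $\{\rho=n\}$ and $\{\kappa=n\}$ depend on the first $n$ actions. A history that is consistent with $\theta$ is at least as likely under $(x,\theta)$ as under any pair $(x,y)$. Hence, for every $y$,
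\begin{equation}\label{compare}
\mu_{x,y}(\rho\leq\lambda,\ \rho<\infty)\leq2^{-L},\qquad\mu_{x,y}(\kappa\leq\lambda,\ \kappa<\infty)\leq1-c.
\end{equation}
Let $\psi=M$ on $E$ and $\psi=-1$ off $E$, and define
\[f=\begin{cases}
1&\text{if }\lambda<m,\\
\psi&\text{if }m\leq\lambda<\min(\kappa,\rho),\\
-\psi&\text{if }\lambda=\kappa=\rho=\infty,\\
0&\text{otherwise.}
\end{cases}\]

\emph{The lower value is at most $0$.} Let $x'$ be any strategy of player 1. Against $\theta$ it yields $-\bbe_{x',\theta}[\psi;\ \kappa=\rho=\infty]$. If player 2 follows $\theta$ until one of his stages $T\geq m$ and departs from it there, then $x'$ yields $\bbe_{x',\theta}[\psi;\ \min(\kappa,\rho)>T]$. As $T\to\infty$, the sum of these two payoffs tends to $0$.

\emph{The upper value is positive.} Fix $y$ and write $\mu=\mu_{x,y}$ and $\bbe=\bbe_{x,y}$. Let $x^j$ follow $x$, except that on $E$ it plays $\mathbf a_j$ in $Q_j$. Off $E$, the play is distributed as under $\mu$. On $E$ we have $\rho<\infty$, so $f\geq0$, and the actions before $Q_j$ are distributed as under $\mu$. Letting $j\to\infty$,
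\[\sup_j\bbe_{x^j,y}f\geq\mu(\lambda<m)+\bbe[\psi;\ m\leq\lambda<\min(\kappa,\rho)]+\mu(E^c;\ \lambda=\kappa=\rho=\infty).\]
By~\eqref{compare}, deleting the conditions on $\rho$ changes the right side by at most $M2^{-L}$.

Given $\calf^2_n$, an action of player 2 at stage $n\geq m$ is independent of $E$. On $\{\kappa>n\}$ we have $\bbe[\psi\mid\calf^2_n]\geq M\delta-1=1$. Summing over $n$ gives
\[\bbe[\psi;\ m\leq\lambda<\kappa]\geq\mu(m\leq\lambda<\kappa).\]
The event $\{\lambda=\kappa=\infty\}$ is the decreasing limit of the events $\{\lambda\geq n,\ \kappa>n\}\in\calf^2_n$, on which $1-\pi_n\geq\delta$. So
\[\mu(E^c;\ \lambda=\kappa=\infty)\geq\delta\,\mu(\lambda=\kappa=\infty).\]
Using~\eqref{compare} once more,
\[\sup_j\bbe_{x^j,y}f\geq\delta\,\mu(\lambda<\kappa\text{ or }\lambda=\kappa=\infty)-M2^{-L}\geq\delta c-M2^{-L}>0.\]
This bound does not depend on $y$, so $\Gamma(f)$ is not determined.
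\end{proof}

\begin{proof}[Proof of Corollary~\ref{thecorollary}]
We show that, without Chance, the two monitoring conditions are equivalent. Assume eventual perfect monitoring and let $E$ be clopen. For each $n$, consider the pairs in $E\times E^c$ whose members lie in the same atom of $\calf^i_n$. These sets of pairs are compact and decrease to the empty set, so one of them is empty. Hence $E\in\calf^i_n$ for some $n$, and both $\calf^1_\infty$ and $\calf^2_\infty$ equal the Borel $\sigma$-algebra.

Conversely, suppose that one player, say player 2, never separates two distinct plays $u$ and $u'$. By perfect recall, his actions in $u$ and $u'$ are the same. Let him play these actions, and let player 1 play his actions from $u$ or from $u'$, with probability $1/2$ each. The play is then uniform on $\{u,u'\}$. Under this distribution $\calf^2_\infty$ is trivial and $\calf^1_\infty$ is not.
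\end{proof}

\section{Open questions}\label{sec-open}

Theorem~\ref{thetheorem} concerns all payoff functions at once. If only winning sets are allowed, its condition is no longer necessary. For instance, Arieli and Levy~\cite{arieli-levy-11} proved determinacy for Borel winning sets when one initial binary choice is hidden forever and everything else is observed. They also showed that this fails for a choice among three alternatives.

\begin{question*}
Which game forms are determined for every Borel winning set?
\end{question*}

Open and closed winning sets give determined games under perfect recall alone~\cite{shmaya}, while the winning set in Example~\ref{exm-bell} is $G_\delta$. This leaves one natural class in between.

\begin{question*}
Does eventual outcome monitoring imply determinacy when the winning set is both $F_\sigma$ and $G_\delta$?
\end{question*}

\appendix
\section{Martin's Theorem and liminf payoffs}\label{sec-martin}

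A \emph{stochastic game with perfect information} is played on a finitely branching tree without terminal positions. Each position belongs to player 1, to player 2, or to Chance, who moves according to a given distribution. Part (1) below is due to Martin~\cite{martin-98} and Maitra and Sudderth~\cite{maitra-sudderth-98}. For part (2) see also Maitra, Purves and Sudderth~\cite{maitra-purves-sudderth} and the appendix of~\cite{shmaya}.

\begin{proposition}\label{pro-martin}
In a stochastic game with perfect information:
\begin{enumerate}
\item Every bounded Borel payoff function $f$ has a value $\val(f)$.
\item For every Borel set $G$ of plays, $\val(\bfone_G)$ is the supremum of $\val(\bfone_C)$ over the compact sets $C\subseteq G$.
\end{enumerate}
\end{proposition}

The following consequence is a variant of the approximation by limsup functions in~\cite[Remark (c)]{martin-98} and~\cite{afps}. We include a proof of the form used above.

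\begin{corollary}\label{cor-martin}
Let $f$ be a Borel payoff function with values in $[0,1]$, and let $\ep>0$. There are a strategy $\sigma$ of player 1 and a function $D$ on positions, taking finitely many values in $[0,1]$, such that:
\begin{enumerate}
\item $\limsup_nD(\omega|_n)\leq f(\omega)$ for every play $\omega$;
\item $\bbe_{\sigma,\tau}\liminf_nD(\omega|_n)\geq\val(f)-3\ep$ for every strategy $\tau$ of player 2.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\sigma$ guarantee $\val(f)-\ep$. Let $V(h)$ be the infimum over $\tau$ of the expected payoff when the game is continued from position $h$ according to $(\sigma,\tau)$. For every $\tau$, the process $V(\omega|_n)$ is a bounded submartingale under $(\sigma,\tau)$. It is bounded above by $\bbe_{\sigma,\tau}[f\mid\omega|_n]$, which converges almost surely to $f$. Hence the Borel set
\[G=\{\omega:\limsup_nV(\omega|_n)\leq f(\omega)\}\]
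has probability $1$ for every $\tau$.

Apply Proposition~\ref{pro-martin}(2) to the game in which Chance makes the moves of player 1 according to $\sigma$. This gives a compact set $C\subseteq G$ that has probability at least $1-\ep$ for every $\tau$. Put $D(h)=\ep\lfloor V(h)/\ep\rfloor$ if $h$ extends to a play in $C$, and $D(h)=0$ otherwise.

Assertion (1) holds on $C$ because $C\subseteq G$. It holds off $C$ because $D$ is eventually $0$ there. Finally,
\[\liminf_nD(\omega|_n)\geq\bfone_C(\omega)\liminf_nV(\omega|_n)-\ep,\]
and the expectation of the right side is at least $V(\varnothing)-2\ep\geq\val(f)-3\ep$.
\end{proof}

\end{document}
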